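\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{openproblem}[theorem]{Open Problem}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Afp}{\A_{\mathsf{fp}}}
\newcommand{\Afg}{\A_{\mathsf{fg}}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inj}{\mathrm{in}}
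\newcommand{\monoto}{\rightarrowtail}
\newcommand{\epito}{\twoheadrightarrow}

\title{On Finitely Bounded Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We determine all pairs of locally finitely presentable categories between
  which the finitary functors are exactly the finitely bounded ones. Unless
  the codomain is a preorder, the answer depends on the domain alone: it has
  to be strictly locally finitely presentable, and we prove that this is
  equivalent to an ascending chain condition on its finitely presentable
  objects. We thereby settle both problems left open by Ad\'amek, Milius,
  Sousa and Wi{\ss}mann. In particular, the category of posets has a finitely
  bounded endofunctor which is not finitary.

  The characterization by strictness extends to $\lambda$-accessible functors.
  If the domain is additive and locally finitely presentable, the answer is
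  the same for every $\lambda$, namely pure semisimplicity.
\end{abstract}

\section{Introduction}

To verify from the definition that a functor $F$ is \emph{finitary}, one has to
examine all filtered colimits. It is usually much easier to see that $F$ is
\emph{finitely bounded}, i.e.\ that each finitely generated subobject of $FA$
comes from a finitely generated subobject of $A$. For which locally finitely
presentable (lfp) categories $\A$ and $\B$ is the easier test the right one?
That is, when does
\begin{equation}\label{eq:main}
  \text{finitary}\iff\text{finitely bounded}
\end{equation}
hold for all functors $F\colon\A\to\B$? Ad\'amek, Milius, Sousa and
Wi{\ss}mann \cite[Theorem~3.12]{AMSW} proved \eqref{eq:main} under two
hypotheses: $\A$ is strictly lfp (Definition~\ref{D:basic}), and the finitely
generated objects of $\B$ are finitely presentable. They asked whether
strictness is necessary, and what happens for posets.

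We show that the hypothesis on $\B$ can be removed and that the one on $\A$ is
necessary. Moreover, strictness, which is a condition on endomorphisms of
arbitrarily large objects, can be read off from the finitely presentable ones.
Say that $\A$ satisfies the \emph{chain condition} if in every sequence
$B\to B_0\to B_1\to\cdots$ of finitely presentable objects some composite
$B\to B_n$ factorizes through the next one, $B\to B_{n+1}$. For every lfp
category $\B$ which is not a preorder we prove (Theorem~\ref{T:main})
\[
  \text{\eqref{eq:main} holds for all $F\colon\A\to\B$}
  \iff \text{$\A$ is strictly lfp}
  \iff \text{$\A$ satisfies the chain condition}.
\]
Proposition~\ref{P:preorder} covers the remaining codomains. The right-hand
equivalence is classical for categories of modules, see Remark~\ref{R:modules};
here no additive structure is assumed. We then show that posets are not
strictly lfp, and present new categories which are.

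The left-hand equivalence has a version for locally $\lambda$-presentable
categories. We apply it to additive lfp categories, where it turns out that
raising $\lambda$ never helps: if $\lambda$-bounded and $\lambda$-accessible
functors coincide for one $\lambda$, then they do so for all.

\section{Preliminaries}

This section collects the facts on lfp categories that we use, together with a
lemma on inverse limits of sets. Our terminology is that of \cite{AR,AMSW}. We
write $\Afp$ and $\Afg$ for the full subcategories of finitely presentable and
of finitely generated objects of $\A$.

\begin{remark}\label{R:prelim}
  Every lfp category $\A$ has the following properties; for (1)--(3) see
  \cite[Chapter~1]{AR}.
  \begin{enumerate}
  \item $\A$ is complete and has (strong epi, mono)-factorizations. The monic
    part of a morphism is called its \emph{image}.
  \item $\Afp$ is closed under finite colimits, and each object of $\A$ is a
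    directed colimit of objects of $\Afp$.
  \item The finitely generated objects are the strong quotients of the
    finitely presentable ones. Hence a morphism with finitely generated domain
    has a finitely generated image.
  \item By \cite[Lemma~2.5]{AMSW}, a cocone $c_i\colon D_i\to A$ of a filtered
    diagram is a colimit iff for all $K\in\Afp$
    \begin{enumerate}
    \item each morphism $K\to A$ factorizes through some $c_i$, and
    \item any two morphisms $K\to D_i$ merged by $c_i$ are merged by a
      connecting morphism.
    \end{enumerate}
  \item By \cite[Lemmas~2.3 and~2.9]{AMSW}, if $c_i\colon D_i\to A$ is a
    filtered colimit, then the image of any $f\colon A\to W$ is the filtered
    colimit of the images of the morphisms $f\cdot c_i$.
  \end{enumerate}
\end{remark}

\begin{definition}[\cite{AMSW}]\label{D:basic}
  Let $\A$ and $\B$ be lfp categories.
  \begin{enumerate}
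  \item $F\colon\A\to\B$ is \emph{finitely bounded} if for each monomorphism
    $m_0\colon M_0\monoto FA$ with $M_0$ finitely generated there is a
    monomorphism $m\colon M\monoto A$ with $M$ finitely generated such that
    $m_0$ factorizes through $Fm$.
  \item A morphism is \emph{finitary} if it is a composite $X\to C\to Y$ with
    $C\in\Afp$.
  \item $\A$ is \emph{strictly lfp} if for each monomorphism
    $m\colon M\monoto A$ with $M\in\Afg$ there is a finitary
    $u\colon A\to A$ with $u\cdot m=m$.
  \end{enumerate}
\end{definition}

\begin{remark}\label{R:basic}
  \begin{enumerate}
  \item Passing to images, we may let $m_0$ in (1) be an arbitrary morphism
    with finitely generated domain. Therefore composites of finitely bounded
    functors are finitely bounded.
  \item By Remark~\ref{R:prelim}(3), $\A$ is strictly lfp iff for each
    $b\colon B\to A$ with $B\in\Afp$ there is a finitary $u\colon A\to A$ with
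    $u\cdot b=b$.
  \item $\Set$ is strictly lfp, since nonempty subsets are retracts.
  \end{enumerate}
\end{remark}

\begin{notation}
  For morphisms $g$ and $h$ with a common domain we write $g\le h$ if
  $h=t\cdot g$ for some $t$, and $g<h$ if in addition $h\not\le g$. The
  diagonal of the pushout square of $g$ and $h$ is denoted by $g\vee h$. Thus
  \begin{equation}\label{eq:join}
    g\vee h\le x\qquad\text{iff}\qquad g\le x\ \text{ and }\ h\le x .
  \end{equation}
  If $g$ and $h$ lie in $\Afp$, so does $g\vee h$.
\end{notation}

The next lemma is a variant of Bourbaki's criterion for an inverse limit to be
nonempty \cite[III, \S7.4]{Bourbaki}, and the proof is an adaptation of the one
given there.

\begin{lemma}\label{L:limit}
  Let $\pi_{ij}\colon E_j\to E_i$ $(i\le j)$ be an inverse system of nonempty
  sets over a directed poset. Suppose that certain subsets of each $E_i$ are
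  called \emph{closed}, in such a way that
  \begin{enumerate}
  \item[(a)] $E_i$ is closed, and so is the intersection of two closed sets;
  \item[(b)] there is no infinite strictly descending sequence of closed
    subsets of $E_i$;
  \item[(c)] each $\pi_{ij}$ maps closed sets onto closed sets;
  \item[(d)] the fibres of each $\pi_{ij}$ are closed.
  \end{enumerate}
  Then the limit of the system is nonempty.
\end{lemma}

\begin{proof}
  By (b), a downwards directed collection of closed subsets of $E_i$ has a
  least member. Call a family of nonempty closed sets $Z_i\subseteq E_i$ a
  \emph{subsystem} if $\pi_{ij}[Z_j]\subseteq Z_i$ for $i\le j$. The
  componentwise intersection of a chain of subsystems is then a subsystem, so
  Zorn's Lemma yields a minimal subsystem $(Z_i)$.

  Fix $i$, and let nonempty closed sets $Y_l\subseteq Z_l$ $(l\ge i)$ be given
  with $\pi_{ll'}[Y_{l'}]\subseteq Y_l$ for $l\le l'$. For each $j$ the sets
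  $\pi_{jl}[Y_l]$ with $l\ge i,j$ are nonempty and closed, and they decrease as
  $l$ grows. Hence they take a constant value $Y_j^*\subseteq Z_j$ for all
  sufficiently large $l$. Given $j\le k$, choose $l$ large enough for both $j$
  and $k$ to see that $\pi_{jk}[Y_k^*]=Y_j^*$. By minimality, $Y_j^*=Z_j$ for
  all $j$.

  The choice $Y_l=Z_l$ shows that $\pi_{jk}[Z_k]=Z_j$ for all $j\le k$.
  Consequently, for $r\in Z_i$ the closed sets
  $Y_l=Z_l\cap\pi_{il}^{-1}(r)$ are nonempty, and this second choice gives
  $Z_i=Y_i^*=\{r\}$. So all the $Z_i$ are singletons, and their members form an
  element of the limit.
\end{proof}

\section{Finitely Bounded Functors and the Chain Condition}

Here we introduce the chain condition, prove that it governs the
equivalence~\eqref{eq:main}, and decide it for several categories.

\begin{definition}\label{D:chain}
  An lfp category $\A$ satisfies the \emph{chain condition} if $\Afp$ contains
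  no morphisms $h_n\colon B\to B_n$ $(n\in\Nat)$ with
  \[
    h_0<h_1<h_2<\cdots .
  \]
\end{definition}

\begin{remark}\label{R:chain}
  \begin{enumerate}
  \item Under the chain condition, every $\le$-directed set of morphisms of
    $\Afp$ with domain $B$ has a maximal, and hence a greatest, member.
  \item Kawase \cite{Kawase} studies an ascending chain condition for the
    objects of a category, preordered by the existence of morphisms, in
    connection with Birkhoff's theorem. Definition~\ref{D:chain} imposes his
    condition on all the coslices $B/\Afp$.
  \end{enumerate}
\end{remark}

We first remove the hypothesis on the codomain from
\cite[Theorem~3.12]{AMSW}. The new step is part (1) of the proof; part (2) is
essentially the argument given there.

\begin{proposition}\label{P:suff}
  A functor from a strictly lfp category to an arbitrary lfp category is
  finitary iff it is finitely bounded.
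\end{proposition}

\begin{proof}
  Let $F\colon\A\to\B$ be the functor in question.

  (1) Let $F$ be finitary, and let $m_0\colon M_0\monoto FA$ be a finitely
  generated subobject. Choose a strong epimorphism $e\colon K\epito M_0$ with
  $K$ finitely presentable. As $A$ is a directed colimit of finitely
  presentable objects and $F$ preserves it, we have $m_0\cdot e=Fb\cdot y$ for
  some $b\colon B\to A$ with $B\in\Afp$ and some $y\colon K\to FB$. Strictness
  provides $v\colon A\to C$ and $w\colon C\to A$ with $C\in\Afp$ and
  $w\cdot v\cdot b=b$. Then $F(w\cdot v)\cdot m_0\cdot e=m_0\cdot e$, and
  cancelling $e$ we get
  \[
    m_0=Fw\cdot Fv\cdot m_0 .
  \]
  So $m_0$ factorizes through $Fm$, where $m$ is the image of $w$, a finitely
  generated subobject.

  (2) Let $F$ be finitely bounded and let $K\in\B$ be finitely presentable. By
  strictness, each finitely generated subobject of an object $X$ factorizes
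  through a finitely presentable object. Hence
  \begin{quote}
    $(*)$ each morphism $K\to FX$ factorizes through $Fp$ for some
    $p\colon P\to X$ with $P\in\Afp$.
  \end{quote}
  Given a filtered colimit $c_i\colon D_i\to A$, we verify
  Remark~\ref{R:prelim}(4) for the cocone $(Fc_i)$. Condition (a) follows from
  $(*)$ with $X=A$, because $p$ factorizes through some $c_i$.

  For (b), let $Fc_i$ merge $x_1,x_2\colon K\to FD_i$. Applying $(*)$ to
  $[x_1,x_2]\colon K+K\to FD_i$, we write $x_k=Fp\cdot y_k$ with
  $p\colon P\to D_i$ and $P\in\Afp$. Choose a finitary $u\colon A\to A$ with
  $u\cdot c_i\cdot p=c_i\cdot p$. Being finitary, $u$ has the form
  $c_j\cdot u'$ for some $j$ and $u'\colon A\to D_j$. Since $P$ is finitely
  presentable, there are connecting morphisms $d\colon D_i\to D_l$ and
  $d'\colon D_j\to D_l$ with $d\cdot p=d'\cdot u'\cdot c_i\cdot p$. Therefore
  $Fd\cdot x_k=F(d'\cdot u')\cdot Fc_i\cdot x_k$ does not depend on $k$.
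\end{proof}

\begin{example}
  Part (1) does need an assumption on $\A$. Let $F$ be the functor from graphs
  to $\Nat/\Set$ which sends $X$ to the quotient of $\Nat$ merging $0$ with
  every $n$ such that $X$ has a directed walk of length $n$. It is finitary,
  since a finite walk in a filtered colimit comes from an object of the
  diagram. If $X$ is the infinite path, then $FX$ is a singleton, hence
  finitely generated. But $FM$ is an infinite quotient of $\Nat$ for each
  finite subgraph $M$, so there is no morphism $FX\to FM$. Thus $F$ is not
  finitely bounded.
\end{example}

For the converse of Proposition~\ref{P:suff} we attach to a morphism $b$ a
functor that detects which morphisms factorize through $b$.

\begin{lemma}\label{L:test}
  Let $\A$ and $\B$ be lfp categories, $\B$ not a preorder, and let
  $b\colon B\to A$ be a morphism with $B\in\Afp$. There is a finitely bounded
  functor $F_b\colon\A\to\B$ with the following property: if $F_b$ preserves a
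  filtered colimit $a_i\colon A_i\to A$ and $b=a_i\cdot b'$, then
  $b\le d\cdot b'$ for some connecting morphism $d\colon A_i\to A_j$.
\end{lemma}

\begin{proof}
  (1) Define $G\colon\A\to\Set$ by
  \[
    GX=\bigl(\A(B,X)\times\{0,1\}\bigr)/{\sim}
    \qquad\text{and}\qquad Gf\,[g,k]=[f\cdot g,k],
  \]
  where $\sim$ merges $(g,0)$ with $(g,1)$ whenever $b\le g$, and nothing else.
  This is well defined because $b\le g$ implies $b\le f\cdot g$. Finitely many
  morphisms $g_1,\dots,g_n\colon B\to X$ all factorize through the image of
  the induced morphism $B+\dots+B\to X$, which is finitely generated. Hence $G$
  is finitely bounded.

  (2) The finitely presentable objects form a generator of $\B$, and $\B$ is
  not a preorder. So some finitely presentable $K$ is the domain of two
  distinct parallel morphisms. It follows that for every set $T$ the injections
  $\inj_t$ $(t\in T)$ of the copower $HT=\coprod_{t\in T}K$ are pairwise
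  distinct. The functor $H\colon\Set\to\B$ preserves colimits, so it is
  finitely bounded by Proposition~\ref{P:suff}. By Remark~\ref{R:basic}(1), so
  is
  \[
    F_b=H\cdot G .
  \]

  (3) Let $F_b$ preserve the given colimit. Since $[b,0]=[b,1]$ in $GA$, the
  morphism $F_b a_i$ merges $\inj_{[b',0]},\inj_{[b',1]}\colon K\to F_bA_i$. As
  $K$ is finitely presentable, $F_bd$ merges them for some connecting morphism
  $d$. By (2) this means $[d\cdot b',0]=[d\cdot b',1]$, that is,
  $b\le d\cdot b'$.
\end{proof}

We come to the main step. The chain condition immediately gives maps from all
finitely presentable pieces of an object $A$ into a single such piece $C$. The
task is to choose them compatibly, although $A$ may be arbitrarily large. For
this we use the chain condition a second time, for morphisms with domain $P+C$.

\begin{proposition}\label{P:chain}
  An lfp category satisfying the chain condition is strictly lfp.
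\end{proposition}

\begin{proof}
  Let $b\colon B\to A$ be given with $B\in\Afp$.

  (1) Express $A$ as a directed colimit $a_i\colon A_i\to A$ of finitely
  presentable objects, with connecting morphisms $a_{ij}\colon A_i\to A_j$. The
  morphism $b$ factorizes through one of the $a_i$. Keeping only the indices
  above that one, we obtain morphisms $b_i\colon B\to A_i$ with
  $a_{ij}\cdot b_i=b_j$ and $a_i\cdot b_i=b$. They form a $\le$-directed set,
  which has a greatest member $b_{i_0}$ by Remark~\ref{R:chain}(1). Put
  $C=A_{i_0}$. Then all the sets
  \[
    E_i=\{\,r\colon A_i\to C\mid r\cdot b_i=b_{i_0}\,\}
  \]
  are nonempty, and they form an inverse system with
  $\pi_{ij}(r)=r\cdot a_{ij}$.

  It suffices to show that its limit is nonempty. Indeed, an element of the
  limit is a cocone, and the induced morphism $f\colon A\to C$ satisfies
  $f\cdot b=b_{i_0}$. So $u=a_{i_0}\cdot f$ is finitary and $u\cdot b=b$.

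  (2) For $P\in\Afp$ call a subset of $\A(P,C)$ \emph{closed} if it has the form
  \[
    V(k)=\{\,r\colon P\to C\mid k\le[r,\id_C]\,\}
    \qquad\text{for some $k\colon P+C\to Q$ in $\Afp$.}
  \]
  We establish four properties.
  \begin{enumerate}
  \item[(a)] $V(k)\cap V(k')=V(k\vee k')$. This is \eqref{eq:join}.

  \item[(b)] There is no sequence $V(k_0)\supsetneq V(k_1)\supsetneq\cdots$.
    Otherwise put $l_n=k_0\vee\dots\vee k_n$. Then $l_n\le l_{n+1}$, and
    $V(l_n)=V(k_n)$ by (a). Since $l_{n+1}\le l_n$ would imply
    $V(l_n)\subseteq V(l_{n+1})$, we get $l_0<l_1<\cdots$. This contradicts the
    chain condition, as $P+C$ is finitely presentable.

  \item[(c)] For $g\colon P\to P'$ and $k=[p,q]\colon P'+C\to Q$ in $\Afp$ we
    have
    \[
      \{\,r'\cdot g\mid r'\in V(k)\,\}=V([p\cdot g,q]).
    \]
    Indeed, both sides consist of the morphisms $t\cdot p\cdot g$, where
    $t\colon Q\to C$ satisfies $t\cdot q=\id_C$.

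  \item[(d)] For $g\colon P\to P'$ in $\Afp$ and $r\colon P\to C$ the set
    $\{\,r'\colon P'\to C\mid r'\cdot g=r\,\}$ is closed. To see this, form the
    pushout $p\colon P'\to Q$, $q\colon C\to Q$ of $g$ and $r$. By its
    universal property, $[p,q]\le[r',\id_C]$ holds iff $r'\cdot g=r$. So our
    set is $V([p,q])$.
  \end{enumerate}

  (3) By (d), applied to $g=b_i$ and $r=b_{i_0}$, the set $E_i$ is closed in
  $\A(A_i,C)$. Hence the closed sets contained in the $E_i$ satisfy conditions
  (a)--(d) of Lemma~\ref{L:limit}, and the limit is nonempty.
\end{proof}

\begin{theorem}\label{T:main}
  Let $\A$ and $\B$ be lfp categories, $\B$ not a preorder. The following
  conditions are equivalent:
  \begin{enumerate}
  \item every functor from $\A$ to $\B$ satisfies
    \[
      \text{finitary}\iff\text{finitely bounded};
    \]
  \item every finitely bounded functor from $\A$ to $\B$ preserves colimits of
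    $\omega$-chains of finitely presentable objects;
  \item $\A$ satisfies the chain condition;
  \item $\A$ is strictly lfp.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1)$\implies$(2) is trivial, (3)$\implies$(4) is Proposition~\ref{P:chain},
  and (4)$\implies$(1) is Proposition~\ref{P:suff}.

  (2)$\implies$(3). Let $h_0\le h_1\le\cdots$ with $h_n\colon B\to B_n$ in
  $\Afp$, and choose $d_n\colon B_n\to B_{n+1}$ with $h_{n+1}=d_n\cdot h_n$.
  Let $a_n\colon B_n\to A$ be the colimit of this chain. The morphism
  $b=a_n\cdot h_n$ is independent of $n$, and $F_b$ preserves the colimit.
  Lemma~\ref{L:test}, with $b'=h_0$, yields $n$ such that $b\le h_n$. Hence
  $h_{n+1}\le b\le h_n$.
\end{proof}

\begin{remark}\label{R:modules}
  \begin{enumerate}
  \item The implication (2)$\implies$(4) answers
    \cite[Open Problem~3.15]{AMSW} affirmatively. For $\B=\Set$ it was shown in
    \cite[Theorem~3.16]{AMSW} that (1) forces $\Afg=\Afp$ and the existence of
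    a finitary endomorphism on every object. These two properties are weaker
    than strictness: posets have both, and we show in Example~\ref{E:pos} that
    they are not strictly lfp.
  \item For modules over a ring, (4) says that every module is strict
    Mittag-Leffler in the sense of Raynaud and Gruson \cite{RG}, and (3) is the
    descending chain condition on primitive positive formulas. Both are known to
    characterize the pure semisimple rings, see Azumaya and Facchini \cite{AF}
    and Prest \cite[Section~4.5]{Prest}. That theory suggested
    Definition~\ref{D:chain}. It rests on the fact that definable sets are
    cosets of subgroups, for which the sets $V(k)$ are our substitute.
  \end{enumerate}
\end{remark}

It remains to consider a codomain which is a preorder, thus, up to equivalence,
an algebraic lattice. For the one-element lattice \eqref{eq:main} holds
trivially.

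\begin{proposition}\label{P:preorder}
  Let $\A$ be lfp and let $\B$ be an algebraic lattice with $\bot\ne\top$. Then
  \eqref{eq:main} holds for all functors from $\A$ to $\B$ iff every finitely
  generated object of $\A$ has a finitary endomorphism.
\end{proposition}

\begin{proof}
  All morphisms of $\B$ are monic, so its finitely generated objects are the
  compact elements. Every finitary $F$ is finitely bounded: a compact
  $k\le FA$ lies below $FP$ for some $p\colon P\to A$ with $P\in\Afp$, and
  hence below the value of $F$ at the image of $p$.

  Assume the stated condition. Let $F$ be finitely bounded, let $A$ be a
  filtered colimit of objects $D_i$, and let $k\le FA$ be compact. Then
  $k\le FM$ for a finitely generated subobject $M$ of $A$. We have morphisms
  $M\to C\to M\monoto A$ with $C\in\Afp$, and $C\to A$ factorizes through some
  $D_i$. Thus $k\le FD_i$, which proves $FA=\bigvee FD_i$.

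  Conversely, given $M\in\Afg$, put $FX=\top$ if $\A(M,X)\ne\emptyset$ and
  $FX=\bot$ otherwise. Images of morphisms with domain $M$ are finitely
  generated, so $F$ is finitely bounded. If $F$ is finitary, then $FM=\top$
  implies $FP=\top$ for some $P\to M$ with $P\in\Afp$. This gives a finitary
  endomorphism $M\to P\to M$.
\end{proof}

Since $\Afg=\Afp$ holds in a preorder, we obtain the following.

\begin{corollary}\label{C:endo}
  The finitary endofunctors of an lfp category $\A$ coincide with the finitely
  bounded ones iff $\A$ is a preorder or satisfies the chain condition.
\end{corollary}

A full and faithful functor preserves and reflects the relation $\le$. So
Theorem~\ref{T:main} also has the following consequence, in which no
preservation of colimits is required.

\begin{corollary}\label{C:sub}
  Let $\A$ be strictly lfp. Then so is every lfp category $\A'$ admitting a
  full and faithful functor $\A'_{\mathsf{fp}}\to\Afp$.
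\end{corollary}

We turn to examples. The first one answers both questions of
\cite[Open Problem~3.25]{AMSW} negatively. The idea of coding graphs by posets
with a few fixed elements comes from the study of retraction problems, see
Feder and Vardi \cite{FV}.

\begin{example}\label{E:pos}
  \emph{The category $\Pos$ is not strictly lfp, and it has a finitely bounded
  endofunctor which is not finitary.}

  Let $V$ be an infinite set. The poset $P_V$ consists of four elements
  $b_0,b_1,b_2,b_3$, the elements of $V$, and three elements $e^1,e^2,e^3$ for
  every ordered pair $e=(v,w)$ of distinct members of $V$. Its strict
  inequalities are, for all such $e$,
  \[
    v<e^1>e^2<e^3>w
    \qquad\text{and}\qquad
    v<b_0,\quad b_1<e^1,\quad e^2<b_2,\quad b_3<e^3 .
  \]
  No element occurs both as the smaller and as the larger member of an
  inequality, so this is a partial order. Give the elements of $V$ the colour
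  $0$, and $e^k$ the colour $k$. The elements comparable with $b_k$ are $b_k$
  itself and those of colour $k$.

  Let $u\colon P_V\to P_V$ be monotone and fix $b_0,\dots,b_3$. We claim that
  $u$ is injective on $V$. If $x$ has colour $k$, then $u(x)$ has colour $k$ or
  equals $b_k$. Suppose $u(x)=b_k$. There is an element $y$ of colour $k+1$
  (mod~$4$) which lies above $x$ if $k$ is even and below $x$ if $k$ is odd.
  Since $b_k$ is maximal in the first case and minimal in the second,
  $u(y)=b_k$. This is impossible, because $u(y)$ is comparable with $b_{k+1}$.
  Thus $u$ preserves colours. It therefore maps the zigzag
  $v<e^1>e^2<e^3>w$ onto the zigzag of some pair $(v',w')$, and
  $u(v)=v'\ne w'=u(w)$.

  In particular, $u$ does not factorize through a finite poset, so $\Pos$ is
  not strictly lfp. Lemma~\ref{L:test}, with $K$ a singleton, yields an explicit
  finitely bounded endofunctor: $FX$ is the discrete poset obtained from two
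  copies of the set $X^4$ by gluing them along
  \[
    \{\,(f(b_0),\dots,f(b_3))\mid f\colon P_\Nat\to X\text{ monotone}\,\}.
  \]
  By that lemma and the claim, $F$ does not preserve the directed union of the
  finite subposets of $P_\Nat$.
\end{example}

In \cite[Propositions~3.18 and~3.22]{AMSW} strictness is derived from
decompositions into simple objects, or from the purity of all subobjects. The
next two results need neither.

\begin{proposition}
  Let $\A$ be an lfp category such that $\Afp$ has finite hom-sets. Suppose
  that there are $S_1,\dots,S_n\in\Afp$ such that every finitely presentable
  object is a product of copies of them. Then $\A$ is strictly lfp.
\end{proposition}

\begin{proof}
  Given $h\colon B\to P$ in $\Afp$, choose such a product decomposition of $P$
  and let $c(h)\subseteq\coprod_i\A(B,S_i)$ be the set of components of $h$. If
  $c(h')\subseteq c(h)$, then $h\le h'$, via a morphism whose components are
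  projections. For fixed $B$ there are only finitely many sets $c(h)$, so the
  chain condition holds.
\end{proof}

\begin{example}
  For every $n\ge2$ the variety of commutative rings satisfying $x^n=x$ is
  strictly lfp. Its finitely generated members are finite and reduced, hence
  products of fields with at most $n$ elements.
\end{example}

\begin{proposition}
  For a finite poset $T$, the category $\Set^T$ is strictly lfp iff the set
  $\{d\in T\mid d\ge c\}$ is a chain for every $c\in T$.
\end{proposition}

\begin{proof}
  We view the objects of $\Set^T$ as $T$-sorted unary algebras. Both the
  finitely generated and the finitely presentable ones are the finite ones.

  (1) Let $c<d$ and $c<d'$ with $d,d'$ incomparable, and put
  $\Lambda=\{c,d,d'\}$. The left Kan extension $\Set^\Lambda\to\Set^T$ is full
  and faithful, and it preserves finite presentability because its right
  adjoint is finitary. By Corollary~\ref{C:sub} it suffices to show that
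  $\Set^\Lambda$ is not strictly lfp. Consider the span
  \[
    \{\text{minimal elements of }P_\Nat\}\longleftarrow
    \{(x,y)\mid x<y\text{ in }P_\Nat\}\longrightarrow
    \{\text{maximal elements of }P_\Nat\}.
  \]
  Each of its endomorphisms induces a monotone self-map of $P_\Nat$. By
  Example~\ref{E:pos}, those fixing $b_0,\dots,b_3$ have infinite image.

  (2) Let all the sets in question be chains. Then every non-maximal $c$ has a
  unique upper cover $c'$. For $A\in\Set^T$ call the image of $x\in Ac$ in $Ac'$
  the parent of $x$. This makes $A$ a forest of finite height, and the
  endomorphisms of $A$ are the maps preserving sorts and parents.

  Let $M\subseteq A$ be a finite subalgebra. Define the \emph{type} of an
  element $x$ by recursion on its sort: it records the sort of $x$, the set of
  types of the children of $x$, and, if $x\in M$, the element $x$ itself. By
  induction on the sort, only finitely many types occur. Select one root of each
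  type occurring among the roots, and for every selected element one child of
  each type occurring among its children. The selected elements form a finite
  subalgebra $N$. Let $u$ send each root to the selected root of the same type,
  and each child $y$ of $x$ to the selected child of $u(x)$ having the type of
  $y$. That child exists since, inductively, $u(x)$ has the type of $x$. Then
  $u$ is an endomorphism factorizing through $N$. It preserves types, so it
  fixes $M$.
\end{proof}

\section{$\lambda$-Bounded Functors}

Let $\lambda$ be an infinite regular cardinal. If we read Definition~\ref{D:basic}
with $\lambda$-generated and $\lambda$-presentable objects, we obtain
\emph{$\lambda$-bounded} functors, \emph{$\lambda$-ary} morphisms and
\emph{strictly locally $\lambda$-presentable} categories, cf.\
\cite[Section~4]{AMSW}. The following theorem replaces the separate sufficient
and necessary conditions of \cite[Theorem~4.11]{AMSW} by a single one.

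\begin{theorem}\label{T:lambda}
  Let $\A$ and $\B$ be locally $\lambda$-presentable categories, $\B$ not a
  preorder. Then every functor from $\A$ to $\B$ satisfies
  \[
    \text{$\lambda$-accessible}\iff\text{$\lambda$-bounded}
  \]
  iff $\A$ is strictly locally $\lambda$-presentable.
\end{theorem}

\begin{proof}
  Remarks~\ref{R:prelim}(1)--(4) and~\ref{R:basic} hold for
  $\lambda$-presentable and $\lambda$-generated objects and $\lambda$-filtered
  colimits \cite[Chapter~1]{AR}. Nothing else was used in the proofs of
  Proposition~\ref{P:suff} and Lemma~\ref{L:test}, so these hold for $\lambda$
  too. The former gives sufficiency.

  For necessity, let $b\colon B\to A$ have a $\lambda$-presentable domain.
  Express $A$ as a $\lambda$-filtered colimit $a_i\colon A_i\to A$ of
  $\lambda$-presentable objects, and write $b=a_i\cdot b'$. The
  $\lambda$-bounded functor $F_b$ preserves this colimit. Hence
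  $d\cdot b'=f\cdot b$ for some connecting morphism $d\colon A_i\to A_j$ and
  some $f\colon A\to A_j$. The morphism $u=a_j\cdot f$ is $\lambda$-ary, and
  $u\cdot b=a_j\cdot d\cdot b'=b$.
\end{proof}

\begin{examples}\label{E:lambda}
  \begin{enumerate}
  \item For every $\lambda$ there is a $\lambda$-bounded endofunctor of $\Pos$
    which is not $\lambda$-accessible: take $|V|=\lambda$ in
    Example~\ref{E:pos} and use the corresponding functor $F_b$.
  \item Strictness can be lost when $\lambda$ grows. Boolean algebras are
    strictly lfp \cite[Example~3.23]{AMSW}, but not strictly locally
    $\aleph_1$-presentable. Indeed, the only endomorphism of the power set of
    $\Nat$ fixing all singletons is the identity.
  \end{enumerate}
\end{examples}

For additive lfp categories there is no such dependence on $\lambda$. An
additive lfp category is \emph{pure semisimple} if each of its objects is a
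retract of a coproduct of finitely presentable objects. The equivalence of (1)
and (2) below is the classical one mentioned in Remark~\ref{R:modules}, and we
include a short proof for completeness. Our point is (4)$\implies$(1) for
uncountable $\lambda$. The use of a tree there is borrowed from Shelah's black
box constructions. For related results on large modules over rings that are not
pure semisimple see \cite{AGS,CS}.

\begin{theorem}\label{T:additive}
  For an additive lfp category $\A$ the following conditions are equivalent:
  \begin{enumerate}
  \item $\A$ satisfies the chain condition;
  \item $\A$ is pure semisimple;
  \item $\A$ is strictly locally $\lambda$-presentable for every $\lambda$;
  \item $\A$ is strictly locally $\lambda$-presentable for some $\lambda$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1)$\implies$(2). Let $a_i\colon A_i\to A$ be a directed colimit of finitely
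  presentable objects, with connecting morphisms $a_{ij}$. Put
  $X=\coprod_iA_i$ and $q=[a_i]\colon X\to A$. A section of $q$ is the same as
  an element of the limit of the nonempty sets
  $E_i=\{s\colon A_i\to X\mid q\cdot s=a_i\}$, where
  $\pi_{ij}(s)=s\cdot a_{ij}$. For $h\colon A_i\to Q$ in $\Afp$ consider the
  subgroup
  \[
    N(h)=\{\,t\cdot h\mid t\colon Q\to X,\ q\cdot t=0\,\}
  \]
  of $\A(A_i,X)$. Call $\emptyset$ and the cosets $s+N(h)$ with $s\in E_i$
  closed. We check the conditions of Lemma~\ref{L:limit}. The set $E_i$ is a
  coset of $N(\id)$, and $N(h)\cap N(h')=N(h\vee h')$; this gives (a). As in the
  proof of Proposition~\ref{P:chain}, the last equation and the chain condition
  exclude strictly descending sequences of groups $N(h)$, hence of cosets; this
  gives (b). Finally, $\pi_{ij}$ maps $s+N(h)$ onto
  $s\cdot a_{ij}+N(h\cdot a_{ij})$, and its nonempty fibres are cosets of
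  $N(\operatorname{coker}a_{ij})$. So $q$ has a section.

  (2)$\implies$(3). Let $s\colon A\to X$ and $q\colon X\to A$ satisfy
  $q\cdot s=\id$, where $X$ is a coproduct of finitely presentable objects.
  Given $b\colon B\to A$ with $B$ $\lambda$-presentable, $s\cdot b$ factorizes
  through a subcoproduct with fewer than $\lambda$ summands. Let
  $e\colon X\to X$ be the projection onto it. Then $u=q\cdot e\cdot s$ is
  $\lambda$-ary and $u\cdot b=b$.

  (3)$\implies$(4) is trivial.

  (4)$\implies$(1). By Theorem~\ref{T:main} we can assume that $\lambda$ is
  uncountable. Suppose that $h_0<h_1<\cdots$ with $h_n\colon B\to B_n$ in
  $\Afp$. We construct a morphism $b$ with the $\lambda$-presentable domain
  $\coprod_nB_n$ which no $\lambda$-ary endomorphism fixes.

  (a) \emph{The construction.} Let $P=\prod_nB_n$, with projections $p_n$ and
  canonical injections $\sigma_n\colon B_n\to P$. Choose a set $T$ of
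  cardinality larger than that of $\A(B_n,C)$ for all $n$ and all
  $\lambda$-presentable $C$. Let $D$ be the set of ordered pairs of distinct
  elements of $T$, and put $I_n=\{*\}+D^n\times T$. A sequence
  $\nu=((\alpha_n,\beta_n))_{n\in\Nat}$ in $D$, with initial segments
  $\nu|n\in D^n$, determines two distinct elements
  \[
    \nu_n^+=(\nu|n,\alpha_n)\qquad\text{and}\qquad\nu_n^-=(\nu|n,\beta_n)
  \]
  of $I_n$. Form $W=\prod_n\prod_{x\in I_n}B_n$, with projections $\pi_{n,x}$
  and canonical injections $\iota_{n,x}\colon B_n\to W$. Define
  $j_\nu\colon P\to W$ by
  \[
    \pi_{n,x}\cdot j_\nu=
    \begin{cases}
      p_n&\text{if $x=*$ or $x=\nu_n^+$,}\\
      -p_n&\text{if $x=\nu_n^-$,}\\
      0&\text{otherwise.}
    \end{cases}
  \]
  All the morphisms $\iota_{n,x}$ and $j_\nu$ together induce a morphism from
  the coproduct of their domains to $W$. Let $m\colon A\monoto W$ be its image,
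  and write $\iota_{n,x}=m\cdot\iota'_{n,x}$ and $j_\nu=m\cdot j'_\nu$. Since $m$
  is monic,
  \begin{equation}\label{eq:branch}
    j'_\nu\cdot\sigma_n=\iota'_{n,*}+\iota'_{n,\nu_n^+}-\iota'_{n,\nu_n^-}.
  \end{equation}
  Put $b=[\iota'_{n,*}]_n\colon\coprod_nB_n\to A$.

  (b) \emph{If a $\lambda$-ary $u\colon A\to A$ satisfies $u\cdot b=b$, then
  there is $g\colon P\to A$ with $g\cdot\sigma_n=\iota'_{n,*}$ for all $n$.}
  Write $u=w\cdot v$ with $v\colon A\to C$ and $C$ $\lambda$-presentable. We
  define $\nu$ recursively. Given $\nu|n$, the size of $T$ allows us to choose
  $\alpha_n\ne\beta_n$ with
  \[
    v\cdot\iota'_{n,(\nu|n,\alpha_n)}=v\cdot\iota'_{n,(\nu|n,\beta_n)}.
  \]
  By \eqref{eq:branch}, $g=u\cdot j'_\nu$ satisfies
  $g\cdot\sigma_n=u\cdot\iota'_{n,*}=\iota'_{n,*}$.

  (c) \emph{No such $g$ exists.} Suppose otherwise, and let
  $h=\langle h_k\rangle_k\colon B\to P$. Since $B$ is finitely presentable,
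  Remark~\ref{R:prelim}(5) shows that $m\cdot g\cdot h$ factorizes through the
  joint image of finitely many of the morphisms $\iota_{k,x}$ and $j_\nu$. Let
  $\Phi$ be the finite set of sequences $\nu$ involved. Choose $n$ larger than
  every $k$ involved, and so large that the segments $\nu|n$ $(\nu\in\Phi)$ are
  pairwise distinct. Put
  \[
    \theta=\pi_{n,*}-\sum_{\nu\in\Phi}\pi_{n,\nu_n^+}\colon W\to B_n .
  \]
  Then $\theta\cdot\iota_{k,x}=0$ for $k\ne n$, and
  $\theta\cdot j_\nu=p_n-p_n=0$ for $\nu\in\Phi$. So $\theta$ vanishes on the
  joint image above, and $t=\theta\cdot m\cdot g\colon P\to B_n$ satisfies
  $t\cdot h=0$. On the other hand, $t\cdot\sigma_k=\theta\cdot\iota_{k,*}$ is the
  identity for $k=n$ and zero otherwise. The morphism
  \[
    h'=h-\sum_{k\le n}\sigma_k\cdot h_k
      =\langle0,\dots,0,h_{n+1},h_{n+2},\dots\rangle
  \]
  factorizes through $h_{n+1}$, since each of its components does. As
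  $t\cdot h'=-h_n$, we conclude $h_{n+1}\le h_n$, a contradiction.
\end{proof}

\begin{corollary}
  Let $R$ be a nonzero ring and $\lambda$ any infinite regular cardinal. The
  $\lambda$-accessible endofunctors of the category of left $R$-modules coincide
  with the $\lambda$-bounded ones iff $R$ is left pure semisimple.
\end{corollary}

This extends \cite[Corollary~4.8]{AMSW}, which gives sufficiency for
semisimple rings and $\lambda>2^{|R\times R|}$.

\begin{example}
  Let $G$ be a finite group and $K$ a field of characteristic $p>0$. A
  finite-dimensional algebra is pure semisimple iff it has finite
  representation type (see \cite{Auslander} and \cite[Section~4.5]{Prest}), and
  the group algebra $KG$ has finite representation type iff the Sylow
  $p$-subgroups of $G$ are cyclic \cite{Higman}. Hence the $K$-linear
  representations of $G$ form a strictly lfp category exactly in this case. The
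  case where $p$ does not divide $|G|$ is \cite[Example~3.23]{AMSW}.
\end{example}

The proof of Proposition~\ref{P:chain} does not carry over to uncountable
$\lambda$, because Lemma~\ref{L:limit} requires descending sequences of closed
sets to be finite.

\begin{openproblem}
  Let $\A$ be locally $\lambda$-presentable, $\lambda$ uncountable. Suppose that
  there is no strictly increasing sequence $h_\alpha\colon B\to B_\alpha$
  $(\alpha<\lambda)$ of morphisms between $\lambda$-presentable objects. Is $\A$
  strictly locally $\lambda$-presentable?
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{AMSW}
J.~Ad\'amek, S.~Milius, L.~Sousa and T.~Wi{\ss}mann.
On finitary functors.
\emph{Theory Appl. Categ.} 34 (2019), 1134--1164. arXiv:1902.05788.

\bibitem{AR}
J.~Ad\'amek and J.~Rosick\'y.
\emph{Locally Presentable and Accessible Categories}.
Cambridge University Press, 1994.

\bibitem{AGS}
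M.~Asgharzadeh, M.~Golshani and S.~Shelah.
Kaplansky test problems for $R$-modules in ZFC.
arXiv:2106.13068.

\bibitem{Auslander}
M.~Auslander.
Large modules over Artin algebras.
In \emph{Algebra, Topology, and Category Theory}, Academic Press, 1976, 1--17.

\bibitem{AF}
G.~Azumaya and A.~Facchini.
Rings of pure global dimension zero and Mittag-Leffler modules.
\emph{J. Pure Appl. Algebra} 62 (1989), 109--122.

\bibitem{Bourbaki}
N.~Bourbaki.
\emph{Theory of Sets}.
Hermann, 1968.

\bibitem{CS}
M.~Cort\'es-Izurdiaga and J.~\v{S}aroch.
The cotorsion pair generated by the Gorenstein projective modules and
$\lambda$-pure-injective modules.
arXiv:2104.08602.

\bibitem{FV}
T.~Feder and M.~Y.~Vardi.
The computational structure of monotone monadic SNP and constraint
satisfaction: a study through Datalog and group theory.
\emph{SIAM J. Comput.} 28 (1998), 57--104.

\bibitem{Higman}
D.~G.~Higman.
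Indecomposable representations at characteristic $p$.
\emph{Duke Math. J.} 21 (1954), 377--381.

\bibitem{Kawase}
Y.~Kawase.
Filtered colimit elimination from Birkhoff's variety theorem.
arXiv:2309.05304.

\bibitem{Prest}
M.~Prest.
\emph{Purity, Spectra and Localisation}.
Cambridge University Press, 2009.

\bibitem{RG}
M.~Raynaud and L.~Gruson.
Crit\`eres de platitude et de projectivit\'e.
\emph{Invent. Math.} 13 (1971), 1--89.

\end{thebibliography}
\end{document}
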